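\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,paralist}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\2}{2^{*}_{s}}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}

\title[The fractional relativistic Schr\"odinger equation with a general nonlinearity]{The fractional relativistic Schr\"odinger equation under Berestycki--Lions conditions: multiplicity, concentration and sharp decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider positive solutions of
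$$(-\Delta+m^{2})^{s}u+V(\e x)u=f(u)\quad\mbox{in }\R^{N},$$
with $s\in(0,1)$, $m>0$, $N\geq1$ and a merely continuous nonlinearity of Berestycki--Lions type. If $M$ is the bottom of a local well of $V$, we obtain at least $\cat_{M_\delta}(M)$ solutions which concentrate at $M$ as $\e\to0$, with an explicit and in general optimal exponential rate of decay. Neither the Ambrosetti--Rabinowitz condition nor the monotonicity of $f(t)/t$ is assumed, and critical growth is allowed below the usual threshold. The Nehari manifold is replaced by the threshold set of an order-preserving flow. The method also applies to $(-\Delta)^s$ and to $-\Delta$, where it improves the known cup-length bound to the category.
\end{abstract}
\maketitle

\section{Introduction}

We look for solutions, for small $\e>0$, of the problem
\begin{equation}\label{P}
\left\{
\begin{array}{ll}
(-\Delta+m^{2})^{s}u+V(\e x)u=f(u)&\mbox{ in }\R^{N},\\
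u\in H^{s}(\R^{N}),\quad u>0&\mbox{ in }\R^{N}.
\end{array}
\right.
\end{equation}
Here $N\geq1$, $s\in(0,1)$, $m>0$, and $(-\Delta+m^2)^s$ is the Fourier multiplier with symbol $(|\xi|^2+m^2)^s$. For $s=\frac12$ it is the energy of a free relativistic particle, and $\e\to0$ is the semiclassical limit; see \cite{FF,LL,Ry} for background.

Ambrosio \cite{A1} studied \eqref{P} for $N>2s$, assuming that $f$ has subcritical power growth and that
\begin{equation}\label{AR}
0<\theta F(t)\leq tf(t)\ \mbox{ for some }\theta>2,\qquad f(t)/t\ \mbox{ is increasing for }t>0,
\end{equation}
where $F(t):=\int_0^tf$. He found a solution concentrating at the bottom $M$ of a local well of $V$, and $\cat_{M_\delta}(M)$ solutions when $M$ consists of global minima. Here $M_\delta$ is the closed $\delta$-neighborhood of $M$, and $\cat_{M_\delta}(M)$ is the smallest number of closed sets, contractible in $M_\delta$, needed to cover $M$. He treated critical growth in \cite{A2}, again under \eqref{AR}. The multiplicity proof takes place on the Nehari manifold, as in Cingolani and Lazzo \cite{CL}.

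For the Laplacian, Byeon and Jeanjean \cite{BJ} showed that one concentrating solution exists under the conditions of Berestycki and Lions \cite{BL} alone; see Seok \cite{Se} for $(-\Delta)^s$. There is no Nehari manifold in this generality. The best multiplicity results that we know are those of Cingolani, Jeanjean and Tanaka \cite{CJT} for $-\Delta$ and of Cingolani and Gallo \cite{CG} for $(-\Delta)^s$. They give ${\rm cupl}(M)+1$ solutions, where ${\rm cupl}$ is the cup-length. This can be smaller than the category. If $M$ is a smoothly embedded Poincar\'e homology sphere and $\delta$ is small, then ${\rm cupl}(M)+1=2$, whereas $\cat_{M_\delta}(M)=4$ by \cite{GG}.

Our purpose is to obtain the full category under Berestycki--Lions conditions. We assume that $V$ is continuous and that
\begin{compactenum}[$(V_1)$]
\item $a_1:=m^{2s}+\inf_{\R^N}V>0$,
\item $V_0:=\inf_\Lambda V<\min_{\partial\Lambda}V$ for some bounded open set $\Lambda\subset\R^N$.
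\end{compactenum}
We put $M:=\{x\in\Lambda:V(x)=V_0\}$ and $a_0:=m^{2s}+V_0$. The limiting problem and its energy are
\begin{equation}\label{LP}
(-\Delta+m^2)^sU+V_0U=f(U),\qquad I(u):=\frac12\int_{\R^N}\big((|\xi|^2+m^2)^s+V_0\big)|\hat u|^2\,d\xi-\int_{\R^N}F(u)\,dx.
\end{equation}
By a solution we always mean a bounded weak solution. Let $c_{MP}$ be the infimum of $\max I\circ\gamma$ over the paths $\gamma\in C([0,1],H^s)$ which are bounded in $L^\infty$ and satisfy $\gamma(0)=0$ and $I(\gamma(1))<0$. Under the growth condition of \cite{A1}, weak solutions are automatically bounded and $c_{MP}$ is the usual mountain pass level. We assume:
\begin{compactenum}[$(f_1)$]
\item $f\in C(\R)$, $f(t)=0$ for $t\leq0$, and $f(t)=o(t)$ as $t\to0$.
\item If $N=2s$, then $f^+(t)e^{-\alpha t^2}\to0$ as $t\to\infty$, for every $\alpha>0$. If $N>2s$, then $\ell:=\limsup_{t\to\infty}f^+(t)/t^{\2-1}$ is finite, and either $\ell=0$ or
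\begin{equation}\label{thr}
c_{MP}<\frac sN\,S_*^{\frac N{2s}}\,\ell^{-\frac{N-2s}{2s}}.
\end{equation}
Here $\2:=\frac{2N}{N-2s}$, and $S_*$ is the best constant in $S_*|u|_{\2}^2\leq\int|\xi|^{2s}|\hat u|^2$. Nothing is required if $N<2s$.
\item $F(\zeta)>\frac{a_0}2\zeta^2$ for some $\zeta>0$. If $N=1$, then also $f(\zeta_0)>a_0\zeta_0$, where $\zeta_0$ is the first positive zero of $F(t)-\frac{a_0}2t^2$.
\end{compactenum}
The function $f$ may change sign. Our main result is the following.

\begin{thm}\label{thm1}
Assume $(V_1)$-$(V_2)$ and $(f_1)$-$(f_3)$. For small $\e>0$ there are sets $\K_\e$ of continuous solutions to \eqref{P} with the following properties.
\begin{compactenum}[$(i)$]
\item For every $\delta>0$ there is $\e_\delta>0$ such that $\K_\e$ has at least $\cat_{M_\delta}(M)$ elements when $\e<\e_\delta$.
\item Let $\e_n\to0$, $u_n\in\K_{\e_n}$, and let $x_n$ be a maximum point of $u_n$. Along a subsequence, $\e_nx_n\to x_0\in M$ and $u_n(\cdot+x_n)$ converges, in $H^s(\R^N)$ and uniformly, to a least energy solution of \eqref{LP}.
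\item Let $\omega:=\big(m^2-\max\{0,-\inf V\}^{1/s}\big)^{1/2}$. For every $c\in(0,\omega)$ there is $C>0$ such that, for small $\e$, every $u\in\K_\e$ with a maximum at $x_u$ satisfies
$$0<u(x)\leq Ce^{-c|x-x_u|}\quad\mbox{for all }x\in\R^N.$$
\end{compactenum}
\end{thm}

Since \eqref{AR} implies $(f_3)$, this contains Theorems 1.1 and 1.2 of \cite{A1}. The first part of $(f_3)$ is necessary, and $\omega$ cannot in general be increased; see Remark \ref{sharp}. The extra condition for $N=1$ is the one-dimensional condition of \cite{BL}. We do not know whether it is necessary for \eqref{P}.

Without a Nehari manifold, one works with test functions parametrized by $M\times[0,1]$. The parameters whose gradient trajectories never fall appreciably below the least energy level form a set $\Sigma$ which separates the two ends of this cylinder. Separation gives cohomological information, and hence the cup-length. We choose test functions which increase in the second parameter, and a gradient flow which preserves order. The fibers of $\Sigma\to M$ are then intervals, so every neighborhood of $\Sigma$ contains the graph of a continuous function on $M$. This gives the category. Order-preserving flows and their threshold sets are classical \cite{Hi,Ho}, but they need a Lipschitz nonlinearity. We therefore approximate $f$, and use an estimate of the $L^2$-length of trajectories which does not depend on the Lipschitz constant. We also use a penalization in the spirit of del Pino and Felmer \cite{DF}, and a gradient estimate on an annulus as in \cite{BJ,CJT}.

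A second difficulty is that, for $s\leq\frac12$ and continuous $f$, the Pohozaev identity is not known for all solutions of \eqref{LP}. For $N\geq2$ and subcritical $f$, Ikoma \cite{Ik} showed that $c_{MP}$ is the least energy among the solutions which satisfy it. The corresponding question without this restriction is stated as open for $(-\Delta)^s$ in \cite{CGT}. Our second result settles it for positive solutions.

\begin{thm}\label{thm2}
Assume $a_0>0$ and $(f_1)$-$(f_3)$. Every positive solution $U$ of \eqref{LP} satisfies $I(U)\geq c_{MP}>0$. The solutions with $I(U)=c_{MP}$ are the translates of a nonempty set $\Ss$ of radially nonincreasing functions, which is compact in $H^s(\R^N)$ and bounded in $L^\infty(\R^N)$.
\end{thm}

In the proof, the dilations of Jeanjean and Tanaka \cite{JT} are replaced by the maxima and minima of $U$ over balls of growing radius. Subsolutions of this kind are familiar from Caffarelli's work on free boundaries \cite{Ca}, and the comparison of energies is related to the calibrations of \cite{CEF}.

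Section 2 contains preliminaries, and Section 3 the proof of Theorem \ref{thm2}. We introduce the penalized problem in Section 4, count its solutions in Section 5, and prove Theorem \ref{thm1} in Section 6. The appendix treats $(-\Delta)^s$ and $-\Delta$.

\section{Preliminaries}

\subsection{Notations and functional setting}
We write $|u|_p$ for the norm of $L^p(\R^N)$ and $u^+:=\max\{u,0\}$. We fix $q\in(2,\2)$, with $\2:=\infty$ if $N\leq2s$. Put
$$\psi(\xi):=(|\xi|^2+m^2)^s-m^{2s},\qquad L:=\psi(D),\qquad W:=V+m^{2s},$$
so that \eqref{P} reads $Lu+W(\e x)u=f(u)$. The quadratic form of $L$ is
$$\E(u,v)=\frac12\iint(u(x)-u(y))(v(x)-v(y))\,\nu(x-y)\,dxdy,\qquad\E(u):=\E(u,u).$$
Here $\nu(x)=C|x|^{-\frac{N+2s}2}K_{\frac{N+2s}2}(m|x|)$ is positive and strictly decreasing in $|x|$, and $\int\min\{1,|x|^2\}\nu<\infty$; see \cite{FF}. We set $\|u\|_{H^s}^2:=\E(u)+|u|_2^2$.

The operator $e^{-tL}$ is the convolution with a probability density \cite{Ry}, so $(L+a)^{-1}$ preserves positivity for $a>0$. Analytic continuation of $e^{-t\psi}$ gives
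\begin{equation}\label{exp}
e^{-tL}e^{k\cdot x}=e^{t(m^{2s}-(m^2-|k|^2)^s)}e^{k\cdot x}\qquad\mbox{for }k\in\R^N,\ |k|<m.
\end{equation}
If $\chi$ is bounded and Lipschitz, multiplication by $\chi_\e:=\chi(\e\,\cdot)$ is bounded on $H^s$, uniformly for $\e\leq1$. Moreover, as $\e\to0$,
\begin{equation}\label{IMS}
|\E(u,\chi_\e^2u)-\E(\chi_\e u)|=\frac12\Big|\iint u(x)u(y)(\chi_\e(x)-\chi_\e(y))^2\nu(x-y)\,dxdy\Big|\leq o(1)|u|_2^2.
\end{equation}

Let $\mathcal C$ be the cone of nonnegative, radially nonincreasing functions in $H^s$. Its elements satisfy $u(x)\leq C|u|_2|x|^{-N/2}$, so its bounded subsets are precompact in $L^q$. We denote by $\varrho_\e\in C_c^\infty\cap\mathcal C$ the standard mollifiers.

The Schwarz symmetrization $u\mapsto u^*$ is continuous in $L^2$. The kernel $\tilde\nu:=\nu/(1+\nu)$ is integrable and strictly decreasing, and $\nu-\tilde\nu$ is decreasing. The Riesz inequality, applied to truncations of $\nu-\tilde\nu$, gives for $u\geq0$
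\begin{equation}\label{Riesz}
\E(u^*)\leq\E(u)-\mathcal R(u),\qquad\mathcal R(u):=\iint\big(u^*(x)u^*(y)-u(x)u(y)\big)\tilde\nu(x-y)\,dxdy\geq0.
\end{equation}
The functional $\mathcal R$ is continuous in $L^2$, and it vanishes only if $u$ is a translate of $u^*$; see \cite[Theorems 3.5, 3.7, 3.9]{LL}.

We call $h\in C(\R)$ \emph{admissible} if it satisfies $(f_1)$ and $|h(t)|\leq C|t|$. In this case, for every $\eta>0$,
\begin{equation}\label{growth}
|h(t)|\leq\eta|t|+C_\eta|t|^{q-1}.
\end{equation}
For $T>0$ we let $f_T(t):=f(t)$ if $t\leq T$, and $f_T(t):=f(T)t/T$ if $t\geq T$. This function is admissible.

\subsection{Elliptic estimates}
\begin{lem}\label{lin}
Let $0\leq u\in H^s$ solve $Lu+w(x)u=h(x)$ in distributions, where $0\leq w\in L^\infty_{loc}$ and $|h|\leq C_0u$.
\begin{compactenum}[$(i)$]
\item $u\leq Q*u$ for some $Q\in L^2$ depending only on $C_0$. In particular, $u$ is bounded and vanishes at infinity.
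\item On $B_1(x_0)$, $u$ has a modulus of continuity depending only on $C_0$ and on bounds for $|u|_2$ and $\sup_{B_2(x_0)}w$. Either $u\equiv0$ or $u>0$.
\item Suppose $h-wu\leq-au$ outside $B_R$, $0<c<m$ and $m^{2s}-(m^2-c^2)^s<a$. Then $u(x)\leq C|u|_\infty e^{c(R-|x|)}$, with $C=C(C_0,a,c)$.
\end{compactenum}
\end{lem}
\begin{proof}
$(i)$ Iterating $u\leq(C_0+1)(L+1)^{-1}u$ gives $u\leq(C_0+1)^j(L+1)^{-j}u$. The kernel is in $L^2$ once $4sj>N$.

$(ii)$ The Bessel kernel $\mathcal G$ of $(-\Delta+m^2)^{-s}$ is positive and integrable, and $|\nabla\mathcal G|\leq C\mathcal G$ for $|x|\geq1$. We have
$$u+\mathcal G*(wu)=\mathcal G*(m^{2s}u+h),$$
so $\mathcal G*(wu)\leq C|u|_\infty$. Hence $\mathcal G*(wu\mathbf 1_{B_2(x_0)^c})$ is Lipschitz on $B_1(x_0)$. The other terms are convolutions of $\mathcal G$ with bounded functions, and this gives the modulus of continuity.

Let $u\not\equiv0$. Choose a small ball $B$ around $x_0$ and a nonzero $\phi_2\in C_c^\infty(\R^N\setminus\overline B)$ with $0\leq\phi_2\leq u$. Take $\phi_1\in C_c^\infty(B)$ with $\phi_1(x_0)=1$, and $C$ with $(L+C)u\geq0$ near $\overline B$. Since $\sup_BL\phi_2<0$, the function $\phi:=\eta\phi_1+\phi_2$ satisfies $(L+C)\phi\leq0$ in $B$ for small $\eta>0$. Testing with $(\phi-u)^+$ yields $u(x_0)\geq\eta$.

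$(iii)$ We have $u\leq(C_0+a)|u|_\infty\int_0^\infty e^{-at}e^{-tL}\mathbf 1_{B_R}\,dt$. Use $\mathbf 1_{B_R}\leq e^{cR+k\cdot x}$ for $|k|=c$, apply \eqref{exp}, and minimize over $k$.
\end{proof}

\section{The autonomous problem}

\subsection{An optimal path through every solution}
Let $a>0$ and let $h$ be admissible. Put $g(t):=h(t)-at$ and $G(t):=\int_0^tg$, and consider
\begin{equation}\label{AP}
LU=g(U),\qquad I_g(u):=\frac12\E(u)-\int G(u)\,dx.
\end{equation}
We let $I_g=+\infty$ on $L^2\setminus H^s$. The term $\int G(u)$ is continuous on $L^2$. Define
$$\Gamma_g:=\{\gamma\in C([0,1],L^2):\gamma(0)=0,\ I_g(\gamma(1))<0\},\qquad d_g:=\inf_{\gamma\in\Gamma_g}\sup I_g\circ\gamma.$$
Replacing $\gamma$ by $\varrho_\eta*(\gamma^+)^*$ raises the energy by at most $o(1)$ as $\eta\to0$, uniformly along the path. So $d_g$ is unchanged if we use only paths in $C([0,1],H^s)$, or only those with values in $\mathcal C$. In particular $d_g>0$, by \eqref{growth}.

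Testing with the negative part shows that solutions of \eqref{AP} are nonnegative. By Lemma \ref{lin}, a nontrivial solution $U$ is positive, uniformly continuous and exponentially decaying. We set
$$U_r(x):=\max_{|z|\leq r}U(x+z)\quad\mbox{for }r\geq0,\qquad U_r(x):=\min_{|z|\leq|r|}U(x+z)\quad\mbox{for }r\leq0.$$
The map $r\mapsto U_r$ is nondecreasing and continuous in $L^1\cap L^\infty$, and $U_r\to0$ in $L^2$ as $r\to-\infty$.

\begin{lem}\label{path}
Let $U$ be a nontrivial solution of \eqref{AP}. Then:
\begin{compactenum}[$(i)$]
\item $r\mapsto I_g(U_r)$ is strictly increasing on $(-\infty,0]$ and strictly decreasing on $[0,\infty)$;
\item $I_g(U_r)\to-\infty$ as $r\to\infty$;
\item $I_g(u)\geq0$ for every $u\in C_c^\infty$ with $0\leq u\leq U$.
\end{compactenum}
\end{lem}
\begin{proof}
Write $L=\tilde L+L'$, where $\tilde L$ and $L'$ have kernels $\tilde\nu$ and $\nu-\tilde\nu$, and put $L_n:=\tilde L+n(1-e^{-L'/n})$. By the L\'evy--Khintchine formula, $e^{-tL'}$ is the convolution with a symmetric probability measure. Hence
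$$L_nv(x)=\int(v(x)-v(x+y))\,\nu_n(dy)$$
for a finite symmetric measure $\nu_n\geq\tilde\nu\,dy$. The forms $\E_n$ of $L_n$ increase to $\E$. The function $L'U=g(U)-\tilde LU$ is continuous and vanishes at infinity, and $n(1-e^{-L'/n})U=n\int_0^{1/n}e^{-tL'}L'U\,dt$. Therefore
$$\eta_n:=|L_nU-g(U)|_\infty\to0.$$

$(i)$ A positive integrable function cannot dominate a nontrivial translate of itself. So $r\mapsto\int U_r$ is strictly increasing, and $U_\rho$ is not a translate of $U$ when $\rho\neq0$. Thus
$$\phi_\rho(x):=\min_{|z|\leq|\rho|}\int|U_\rho(y)-U(y+z)|\,\tilde\nu(x-y)\,dy,$$
which is continuous in $(\rho,x)$, is positive for $\rho\neq0$.

Let $\rho>0$ and $x\in\R^N$, and choose $|z|\leq\rho$ with $U_\rho(x)=U(x+z)$. The function $U_\rho-U(\cdot+z)$ is nonnegative and vanishes at $x$. This gives the first of the inequalities
\begin{equation}\label{sub}
L_nU_\rho\leq g(U_\rho)-\phi_\rho+\eta_n\quad(\rho>0),\qquad L_nU_\rho\geq g(U_\rho)+\phi_\rho-\eta_n\quad(\rho<0),
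\end{equation}
and the second follows in the same way.

Let $0\leq r<r'$ or $r'<r\leq0$. Take a monotone partition $r=\rho_0,\dots,\rho_k=r'$ and put $\Delta_j:=U_{\rho_j}-U_{\rho_{j-1}}$. By the convexity of $\E_n$ and \eqref{sub},
$$\tfrac12\E_n(U_{r'})-\tfrac12\E_n(U_r)\leq\sum_j\int(L_nU_{\rho_j})\Delta_j\leq\sum_j\int\big(g(U_{\rho_j})\Delta_j-\phi_{\rho_j}|\Delta_j|\big)+\eta_n|U_{r'}-U_r|_1.$$
As the mesh tends to zero, the Riemann sums $\sum_jg(U_{\rho_j})\Delta_j$ converge pointwise to $G(U_{r'})-G(U_r)$. They are dominated by $C|U_{r'}-U_r|$. Letting then $n\to\infty$, we obtain
\begin{equation}\label{drop}
I_g(U_{r'})\leq I_g(U_r)-\int\Big(\min_{\rho\ {\rm between}\ r\ {\rm and}\ r'}\phi_\rho\Big)|U_{r'}-U_r|\,dx.
\end{equation}
The case $r=0$ shows that $U_{r'}\in H^s$. For $r\neq0$ the last integral is positive. This proves $(i)$.

$(ii)$ We may assume $U(0)=\max U=:K$. Fix $R$ with $U\leq K/2$ outside $B_R$. Let $r\geq2R$ and $r+R<|x|<r+2R$, so that $U_{r+2R}(x)-U_r(x)\geq K/2$. The set $B_r\cap B_{6R}(x)$ contains a ball of radius $2R$, on which $U_\rho=K$ for all $\rho\geq r$. Every translate of $U$ is at most $K/2$ outside a ball of radius $R$. Hence $\phi_\rho(x)\geq\frac K2|B_R|\min_{\overline{B}_{6R}}\tilde\nu$. By \eqref{drop}, $I_g(U_{r+2R})\leq I_g(U_r)-c$, with $c>0$ independent of $r$.

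$(iii)$ Repeat the proof of \eqref{drop}, without the term $\phi_\rho$, for $v_\rho:=\min\{u,U_\rho\}$ with $\rho\leq0$. At a point where $v_{\rho_j}<v_{\rho_{j-1}}$ we have $v_{\rho_j}=U_{\rho_j}$, and therefore $L_nv_{\rho_j}\geq L_nU_{\rho_j}\geq g(v_{\rho_j})-\eta_n$. We obtain $I_g(u)\geq I_g(v_\rho)\geq-\int G(v_\rho)$, and the last term tends to $0$ as $\rho\to-\infty$.
\end{proof}

Symmetry now follows by rearranging the optimal path, an idea used in \cite{MVS}.

\begin{cor}\label{least}
Every nontrivial solution of \eqref{AP} satisfies $I_g(U)\geq d_g$. If equality holds, $U$ is a translate of $U^*$.
\end{cor}
\begin{proof}
For large $\bar r$, the family $(U_r)_{-\infty\leq r\leq\bar r}$ is a reparametrized element of $\Gamma_g$ with maximal energy $I_g(U)$. By \eqref{Riesz}, $I_g((U_r)^*)\leq I_g(U_r)-\frac12\mathcal R(U_r)$. If $\mathcal R(U)>0$, then Lemma \ref{path}-$(i)$ and the continuity of $\mathcal R$ give $d_g\leq\sup_rI_g((U_r)^*)<I_g(U)$.
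\end{proof}

For monotone solutions, the Pohozaev identity needs no further regularity.

\begin{lem}\label{poho}
If $U\in\mathcal C$ solves \eqref{AP}, then $2NI_g(U)=\int\xi\cdot\nabla\psi\,|\hat U|^2d\xi\geq2s\,\E(U)$.
\end{lem}
\begin{proof}
For $t>1$, the function $U^t:=U(\cdot/t)$ solves $\psi(tD)U^t=g(U^t)$. Testing each equation with the other solution and subtracting, we get
$$\int(\psi(t\xi)-\psi(\xi))\widehat{U^t}\,\overline{\hat U}\,d\xi=\int\big(g(U^t)U-g(U)U^t\big)=(t^N-1)\int\big(Ug(U)-2G(U)\big)+\int Z_t,$$
where $Z_t:=2(G(U^t)-G(U))-(g(U^t)+g(U))(U^t-U)$. As $t\downarrow1$ we have $U^t\to U$ uniformly, so $|Z_t|\leq o(1)|U^t-U|$. Since $U^t\geq U$, we also have $|U^t-U|_1=(t^N-1)|U|_1$. Divide by $t-1$, let $t\downarrow1$, and note that $\int(Ug(U)-2G(U))=2I_g(U)$. This gives the identity. Finally, $\xi\cdot\nabla\psi=2s|\xi|^2(|\xi|^2+m^2)^{s-1}\geq2s\psi$.
\end{proof}

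\subsection{A priori bounds and existence}
Assume $(f_1)$-$(f_3)$. When $g(t)=f_T(t)-at$, we write $I_{a,T}$ and $d(a,T)$ for $I_g$ and $d_g$. If $N=1$, we choose $\zeta'<\zeta_0<\zeta$ so close to $\zeta_0$ that $f(t)>a_0t$ on $[\zeta',\zeta]$, and we use this $\zeta$ in $(f_3)$.

Dilating a smooth approximation of $\zeta\mathbf 1_{B_1}$, we find $u_0\in C_c^\infty(B_{R_0})$ with $0\leq u_0\leq\zeta$ and $I(u_0)<0$. Thus $c_{MP}<\infty$. Fix $E>c_{MP}$, smaller than the right-hand side of \eqref{thr} if $\ell>0$. There are $a_2>a_0$ and $T_0>\zeta$ such that
$$I_{a,T}(u_0)<0\quad\mbox{and}\quad d(a,T)\leq E\qquad\mbox{for }a\in[a_0,a_2],\ T\geq T_0.$$
If $N=1$, we also require $f(t)>a_2t$ on $[\zeta',\zeta]$.

\begin{lem}\label{apriori}
If $T_0$ is large enough, there is $C_*>0$ such that $|U|_\infty+\|U\|_{H^s}\leq C_*$ whenever $a\in[a_0,a_2]$, $T\geq T_0$, and $U\in\mathcal C$ is a critical point of $I_{a,T}$ with $I_{a,T}(U)\leq E$.
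\end{lem}
\begin{proof}
All constants below are independent of $U$, $a$ and $T$. By Lemma \ref{poho}, $\E(U)\leq NE/s$. By Lemma \ref{path}-$(iii)$ we cannot have $u_0\leq U$, so $U<\zeta$ outside $B_{R_0}$. Functions $v$ supported in $\overline B_{R_0}$ satisfy $|v|_2^2\int_{|y|>2R_0}\nu\leq\E(v)$. Hence $\|(U-\zeta)^+\|_{H^s}\leq C$.

\emph{The $L^\infty$ bound.} Put $K:=|U|_\infty$ and $A(K):=1+\sup_{0<t\leq K}f^+(t)/t$. Then $g(U)\leq KA(K)$. Use the identity $U=e^{-tL}U+\int_0^te^{-t'L}g(U)\,dt'$ with $t=1/(2A(K))$. For every $k\geq0$ it gives
\begin{equation}\label{Linf}
\frac K2\leq k+C\|(U-k)^+\|_{H^s}\,\vartheta(K),\qquad\vartheta(K)^2:=\int\frac{e^{-\psi(\xi)/A(K)}}{(1+|\xi|^2)^s}\,d\xi.
\end{equation}
According as $N<2s$, $N=2s$ or $N>2s$, the quantity $\vartheta(K)^2$ is at most $C$, $C(1+\log A(K))$ or $CA(K)^{\frac{N-2s}{2s}}$. Except in the critical case $\ell>0$, $(f_2)$ gives $\vartheta(K)=o(K)$, and \eqref{Linf} with $k=\zeta$ bounds $K$.

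In the critical case we only have $\vartheta(K)\leq C(1+K)$. Write $p:=\2$ and let $\eta>0$ be small. For $k_j:=2^j/\eta$ we have
$$\sum_{j\geq0}k_j^p\,|\{U>k_j\}|\leq C|(U-\zeta)^+|_p^p\leq C.$$
So there is $k\in[1/\eta,C_\eta]$ with $k^p|\{U>k\}|\leq\eta$. Put $v:=(U-k)^+$ and $y:=\E(v)+m^{2s}|v|_2^2$, so that $y\geq S_*|v|_p^2$. By H\"older's inequality, $|v|_2=o(1)$ as $\eta\to0$. If $T\geq1/\eta$, testing the equation with $v$ gives
$$\E(v)\leq\E(U,v)\leq(\ell+o(1))\big(|v|_p+\eta^{1/p}\big)^{p-1}|v|_p.$$
Thus $y\leq\ell(y/S_*)^{p/2}+o(1)$ and $y\leq NE/s+o(1)$. By the choice of $E$, the positive root of $y=\ell(y/S_*)^{p/2}$ is larger than $NE/s$. Hence $y=o(1)$. For a fixed small $\eta$ and $T_0\geq1/\eta$, \eqref{Linf} again bounds $K$.

\emph{The $L^2$ bound.} If $\phi$ is Lipschitz and $\phi(0)=0$, then
\begin{equation}\label{test}
\Big|\int g(U)\phi(U)\Big|=|\E(U,\phi(U))|\leq{\rm Lip}(\phi)\,NE/s.
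\end{equation}
Let $N\geq2$. Choose $t_0>0$ with $f(t)\leq a_0t/2$ on $[0,4t_0]$, and take $\phi(t)=\min\{t,4t_0-t\}^+$. We get $\int_{\{U\leq2t_0\}}U^2\leq C$. Write $\{U>2t_0\}=B_\rho$. If $\rho$ is large, this bound and the monotonicity of $U$ force $U\leq t_0$ outside $B_{\rho+1}$, and then $\E(U)\geq c\rho^{N-1}$. So $\rho\leq C$, and $|U|_2\leq C$.

Let $N=1$. Take $\phi\geq0$ equal to $1$ on $[\zeta',\zeta]$ and supported in a small neighborhood of this interval, on which $f(t)>a_2t$. Then \eqref{test} bounds the measure of $\{\zeta'\leq U\leq\zeta\}$, and hence that of $\{U\geq\zeta'\}$. Since $G(t)\leq-ct^2$ on $[0,\zeta']$,
$$c\int_{\{U<\zeta'\}}U^2\leq I_{a,T}(U)+\int_{\{U\geq\zeta'\}}G(U)\leq C.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Fix $T>\max\{T_0,C_*\}$ and drop it from the notation. A bounded Palais--Smale sequence for $I_a$ whose distance from $\mathcal C$ tends to zero is precompact in $L^q$. By \eqref{growth}, it is then precompact in $H^s$.

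We produce such a sequence by the monotonicity trick of Struwe and Jeanjean \cite{Je}. Let $a\in(a_0,a_2)$ be a point of differentiability of the nondecreasing function $d(\cdot)$. For small $\kappa>0$, take an $H^s$-continuous mountain pass path for $I_{a+\kappa}$, with values in $\mathcal C$, on which
$$I_{a+\kappa}\leq d(a+\kappa)+\kappa\leq d(a)+C\kappa.$$
Let $Y$ be the part of this path where $I_a\geq d(a)-\kappa$. Since $I_{a+\kappa}(u)-I_a(u)=\frac\kappa2|u|_2^2$, the set $Y$ is bounded in $L^2$, hence in $H^s$, independently of $\kappa$. There exists $u$ with
$$|I_a(u)-d(a)|\leq2C\kappa,\qquad\dist(u,Y)\leq2\sqrt\kappa,\qquad\|I_a'(u)\|\leq8C\sqrt\kappa,$$
since otherwise the deformation lemma \cite[Lemma 2.3]{W} would push the path below the level $d(a)$. Letting $\kappa\to0$, we find a solution in $\mathcal C$ at the level $d(a)$.

Now let $a\downarrow a_0$ along such points. By its definition, $d(\cdot)$ is right continuous. By Lemma \ref{apriori}, our solutions form a bounded Palais--Smale sequence for $I_{a_0}$ in $\mathcal C$. So $d(a_0,T)$ is attained by a solution bounded by $C_*$.

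This solution does not see the truncation. By Corollary \ref{least}, $d:=d(a_0,T)$ is therefore independent of $T$. Every solution of \eqref{LP} solves a truncated problem, and every path in the definition of $c_{MP}$ is a path for a truncated problem. Hence $d$ is the least energy, and $c_{MP}\geq d$. Mollifying the path of Lemma \ref{path} gives $c_{MP}\leq d$. The properties of $\Ss$ follow from Corollary \ref{least}, Lemma \ref{apriori} and the compactness noted above.
\end{proof}

\section{The penalization argument}

From now on we fix $T>\max\{T_0,C_*\}$, and we write $I:=I_{a_0,T}$ and $d:=c_{MP}$. Choose open sets $M\subset\Lambda_1\Subset\Lambda_2\Subset\Lambda$, and $\kappa\in(0,a_1)$ with $W\geq a_0+\kappa$ on $\overline\Lambda\setminus\Lambda_2$. There are $\tau,b_0>0$ such that
\begin{equation}\label{b0}
|f_T(t)|\leq\kappa t+b_0(t-\tau)^+\quad\mbox{for }t\geq0.
\end{equation}
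Take a continuous function $b:\R^N\to[0,b_0]$ with $b=0$ on $\Lambda_1$ and $b=b_0$ outside $\Lambda_2$. Define
$$h(x,t):=f_T(t)-b(x)(t-\tau)^+,\qquad H(x,t):=\int_0^th(x,t')\,dt'.$$
The functions $h(x,\cdot)$ are admissible, uniformly in $x$, and
\begin{equation}\label{out}
h(x,t)\leq\kappa t\quad\mbox{for }x\notin\Lambda_2,\ t\geq0.
\end{equation}
Let $X_\e$ be the Hilbert space of those $u\in H^s$ with $\|u\|_\e^2:=\E(u)+\int W(\e x)u^2<\infty$. We denote its cone of nonnegative functions by $X_\e^+$ and the dual norm by $\|\cdot\|_*$. The penalized functional is
$$J_\e(u):=\frac12\|u\|_\e^2-\int H(\e x,u)\,dx,\qquad J_\e\in C^1(X_\e).$$
Since $|H(x,t)|\leq Ct^2$, upper bounds for $|u|_2$ and $J_\e(u)$ give a bound for $\|u\|_\e$.

Fix smooth functions $\chi,\bar\chi\geq0$ with $\chi^2+\bar\chi^2=1$, $\chi=1$ on $\Lambda_2$ and $\chi\in C_c^\infty(\Lambda)$.

\begin{lem}\label{compare}
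As $\e\to0$, $I(\chi_\e u)\leq J_\e(u)+o(1)|u|_2^2$, uniformly for $u\in X_\e^+$.
\end{lem}
\begin{proof}
Adding \eqref{IMS} for $\chi$ and $\bar\chi$ gives
\begin{equation}\label{cut}
\E(\chi_\e u)\leq\E(u)+o(1)|u|_2^2.
\end{equation}
It remains to check that $\frac{a_0}2\chi(x)^2t^2-F_T(\chi(x)t)\leq\frac12W(x)t^2-H(x,t)$ for $t\geq0$, where $F_T(t):=\int_0^tf_T$. This is clear on $\Lambda_2$, and outside $\Lambda$ it follows from \eqref{out}. On $\Lambda\setminus\Lambda_2$ we have $W\geq a_0+\kappa$ and $b=b_0$, while \eqref{b0} gives $F_T(t)-F_T(\chi t)\leq\frac\kappa2t^2+\frac{b_0}2((t-\tau)^+)^2$.
\end{proof}

\begin{lem}\label{PS}
For fixed $\e$, every bounded sequence $(u_n)\subset X_\e^+$ with $J_\e'(u_n)\to0$ has a convergent subsequence.
\end{lem}
\begin{proof}
We may assume $v_n:=u_n-u\rightharpoonup0$, so that $v_n\to0$ in $L^2_{loc}$ and $\int u|v_n|\to0$. Outside $\Lambda/\e$ we have $h(\e x,u_n)v_n\leq\kappa v_n^2+Cu|v_n|$. This follows from \eqref{out} where $v_n\geq0$, and from $0\leq u_n\leq u$ elsewhere. Hence
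$$\|v_n\|_\e^2=\int h(\e x,u_n)v_n+o(1)\leq\frac\kappa{a_1}\|v_n\|_\e^2+o(1).\qedhere$$
\end{proof}

\begin{lem}\label{conc}
Let $\e_n\to0$ and $u_n\in X_{\e_n}^+$ satisfy
$$0<\inf_n|u_n|_2\leq\sup_n|u_n|_2<\infty,\qquad\limsup_nJ_{\e_n}(u_n)\leq d,\qquad\|J'_{\e_n}(u_n)\|_*\to0.$$
Along a subsequence, $J_{\e_n}(u_n)\to d$, and there are $y_n\in\R^N$ such that $\e_ny_n\to x_0\in M$ and $u_n(\cdot+y_n)\to U\in\Ss$ in $H^s$.
\end{lem}
\begin{proof}
The norms $\|u_n\|_{\e_n}$ are bounded. Testing $J'_{\e_n}(u_n)$ with $\bar\chi_{\e_n}^2u_n$, and using \eqref{IMS} and \eqref{out}, we get $|\bar\chi_{\e_n}u_n|_2\to0$.

Suppose that $u_n(\cdot+y_n)\rightharpoonup U\neq0$. Then $\e_ny_n\to z\in\overline\Lambda$ along a subsequence, and $LU+W(z)U=h(z,U)$. The energy $I^z$ of this autonomous problem satisfies
$$I^z(u)\geq I(u)+\tfrac12(W(z)-a_0)|u|_2^2.$$
By Lemma \ref{path}, $(U_r)$ is a mountain pass path for $I^z$, hence for $I$. So $d\leq\sup_rI(U_r)\leq I^z(U)$. The last inequality is strict if $W(z)>a_0$: use $|U_r|_2\geq|U_{-1}|_2$ for $r\geq-1$, and $I^z(U_r)\leq I^z(U_{-1})<I^z(U)$ for $r\leq-1$. Since $b=0$ on $M$, we conclude that
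\begin{equation}\label{bubble}
I^z(U)\geq d,\quad\mbox{with equality only if $z\in M$ and a translate of $U$ lies in $\Ss$.}
\end{equation}
In particular, $\|U\|_{H^s}$ is bounded below by a positive constant.

We now extract such limits $U^j$, with centers $y_n^j$ and points $z_j$, one at a time. If $u_n-\sum_{j\leq k}U^j(\cdot-y_n^j)$ does not tend to $0$ in $L^q$, Lions' vanishing lemma provides another nonzero limit, whose centers diverge from the previous ones. Since $\sum_j\|U^j\|_{H^s}^2\leq\sup_n\|u_n\|_{H^s}^2$, the process stops after $k\geq0$ steps. By \eqref{growth} and local compactness,
$$\int H(\e_nx,u_n)\to\sum_{j\leq k}\int H(z_j,U^j),$$
$$\|u_n\|_{\e_n}^2=\int h(\e_nx,u_n)u_n+o(1)\to\sum_{j\leq k}\int h(z_j,U^j)U^j=\sum_{j\leq k}\big(\E(U^j)+W(z_j)|U^j|_2^2\big).$$
Thus $k\geq1$ and $J_{\e_n}(u_n)\to\sum_jI^{z_j}(U^j)$. By \eqref{bubble}, $k=1$, the limit is $d$, $z_1\in M$, and we may assume $U:=U^1\in\Ss$.

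Finally, apply Fatou's lemma to $(W(\e_nx)-a_1)u_n^2$, translated by $y_n^1$, in the last limit. This gives $\limsup_n(\E(u_n)+a_1|u_n|_2^2)\leq\E(U)+a_1|U|_2^2$, so the convergence is strong.
\end{proof}

\section{A multiplicity result}

\subsection{Technical results}
Fix $U\in\Ss$. By Lemma \ref{path}, a reparametrization of $(U_r)$ gives a \emph{nondecreasing} path $\gamma\in C([0,1],L^2)$ with
\begin{equation}\label{gamma}
\gamma(0)=0,\quad\gamma(\tfrac12)=U,\quad I(\gamma(1))<0,\quad\sup_{|\theta-1/2|\geq\eta}I(\gamma(\theta))<d\ \mbox{ for every }\eta>0.
\end{equation}
Define
$$\Phi_\e:M\times[0,1]\to X_\e^+,\qquad\Phi_\e(z,\theta):=\chi_\e\cdot(\varrho_\e*\gamma(\theta))(\cdot-z/\e).$$
This map is continuous, and nondecreasing in $\theta$. The set $\gamma([0,1])$ is compact in $L^2$, and mollification does not increase $\E$. Using also \eqref{cut}, we get, uniformly in $(z,\theta)$ as $\e\to0$,
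\begin{equation}\label{Phi}
|\Phi_\e(z,\theta)-\gamma(\theta)(\cdot-z/\e)|_2=o(1),\qquad J_\e(\Phi_\e(z,\theta))\leq I(\gamma(\theta))+o(1).
\end{equation}
Hence $d_\e:=\e+\max\{d,\max J_\e\circ\Phi_\e\}$ tends to $d$. Put $\mu:=\frac12\min_{v\in\Ss}|v|_2$ and $R:=|\gamma(1)|_2+2\max_{v\in\Ss}|v|_2$, and set
$$\D_\e:=\{u\in X_\e^+:\mu\leq|u|_2\leq R\},\qquad\K_\e:=\{u\in\D_\e:J_\e'(u)=0,\ J_\e(u)\leq d_\e\}.$$

Fix $\delta>0$ and a bounded continuous map $\Upsilon:\R^N\to\R^N$ equal to the identity on $M_\delta$. As in \cite{A1,CL}, we use the barycenter
$$\beta_\e(u):=|u|_2^{-2}\int\Upsilon(\e x)u^2\,dx.$$
On $\{\mu\leq|u|_2\leq R\}$ it is Lipschitz for the $L^2$ norm, uniformly in $\e$. By \eqref{Phi},
\begin{equation}\label{bar}
\beta_\e(\Phi_\e(z,\theta))=z+o(1),\quad\mbox{uniformly on the set where }\Phi_\e(z,\theta)\in\D_\e.
\end{equation}
Let
$$\N(r):=\{u\in X_\e^+:|u-v(\cdot-y)|_2<r\mbox{ for some }v\in\Ss\mbox{ and some }y\mbox{ with }\e y\in M_{\delta/2}\}.$$
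Since $\Ss$ is compact, we can fix $r>0$ such that, for small $\e$,
\begin{equation}\label{N3r}
\N(3r)\subset\D_\e\quad\mbox{and}\quad\beta_\e(\N(3r))\subset M_\delta.
\end{equation}
By Lemma \ref{conc}, there is $\alpha>0$ such that, for small $\e$,
\begin{equation}\label{ann}
\|J_\e'(u)\|_*\geq2\alpha\quad\mbox{if }u\in\D_\e\setminus\N(r)\mbox{ and }J_\e(u)\leq d_\e.
\end{equation}
Finally, by \eqref{gamma} we can fix $\sigma\in(0,d)$ such that
\begin{equation}\label{sigma}
2\sigma<\sqrt{a_1}\,\alpha r,\qquad\mbox{and}\qquad|\gamma(\theta)-U|_2<r/2\ \mbox{ whenever }I(\gamma(\theta))\geq d-2\sigma.
\end{equation}

The next lemma provides the flow. Its point is that \eqref{length} does not depend on the approximation.

\begin{lem}\label{flow}
For all $\e,\eta>0$ there are $\tilde J\in C^1(X_\e)$ and a continuous semiflow on $X_\e^+$ such that:
\begin{compactenum}[$(i)$]
\item $|\tilde J(u)-J_\e(u)|+\|\tilde J'(u)-J_\e'(u)\|_*<\eta$ if $|u|_2\leq R$;
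\item the semiflow preserves the pointwise order;
\item $\tilde J$ is strictly decreasing along nonconstant trajectories, and every trajectory $u(t)$ satisfies
\begin{equation}\label{length}
-\frac d{dt}\tilde J(u)\geq\sqrt{a_1}\,\|\tilde J'(u)\|_*\,|\dot u|_2.
\end{equation}
\end{compactenum}
\end{lem}
\begin{proof}
The function $f_T(t)/t$ is continuous on $[0,\infty)$ and eventually constant. Approximating it uniformly, we find globally Lipschitz functions $\tilde f$ with $\sup_{t\neq0}|\tilde f(t)-f_T(t)|/|t|$ as small as we wish. Define $\tilde h$ and $\tilde J$ with $\tilde f$ in place of $f_T$. This gives $(i)$.

Choose $\lambda>0$ such that $\tilde h(x,t)+\lambda t$ is nondecreasing in $t$. For the norm $\|u\|_{\e,\lambda}^2:=\|u\|_\e^2+\lambda|u|_2^2$, the gradient of $\tilde J$ is $u-\mathcal Tu$, where
$$\mathcal Tu:=(L+W(\e x)+\lambda)^{-1}\big(\tilde h(\e x,u)+\lambda u\big).$$
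Testing with negative parts shows that this resolvent preserves positivity. So $\mathcal T$ preserves order. It is also globally Lipschitz, and $\mathcal T0=0$. The equation $\dot u=\mathcal Tu-u$ is equivalent to
$$u(t)=e^{-t}u(0)+\int_0^te^{t'-t}\,\mathcal Tu(t')\,dt'.$$
Picard iteration shows that its flow is global and preserves both the order and $X_\e^+$.

Finally, $-\frac d{dt}\tilde J(u)=\|\dot u\|_{\e,\lambda}^2$. Since $W\geq a_1$, we have
$$\|\dot u\|_{\e,\lambda}\geq\sqrt{a_1+\lambda}\,|\dot u|_2\qquad\mbox{and}\qquad\|\dot u\|_{\e,\lambda}\geq\sqrt{\frac{a_1}{a_1+\lambda}}\,\|\tilde J'(u)\|_*.$$
The product of these inequalities is \eqref{length}.
\end{proof}

We shall use twice the following consequence of partitions of unity.
\begin{quote}
(S) \ Suppose that to each point $y$ of a metric space there is assigned an interval $C(y)\subset\R$, and that each point has a neighborhood on which these intervals have a common element. Then there is a continuous function $c$ with $c(y)\in C(y)$ for all $y$.
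\end{quote}

\subsection{The threshold set}
\begin{thm}\label{multiple}
For small $\e$, the set $\K_\e$ has at least $\cat_{M_\delta}(M)$ elements.
\end{thm}
\begin{proof}
Fix $\e$ so small that \eqref{N3r}, \eqref{ann} and the following conditions hold:
\begin{compactitem}
\item $d_\e<d+\sigma$, and the errors in \eqref{Phi} and \eqref{bar} are less than $\min\{r/2,\sigma/2,\delta\}$;
\item for $|u|_2\leq R$ the error in Lemma \ref{compare} is less than $\sigma/2$;
\item $J_\e(\Phi_\e(z,1))<0$ and $I(\chi_\e\Phi_\e(z,1))<0$ for all $z\in M$;
\item $J_\e>d-\sigma/2$ on $\K_\e$, which is possible by Lemma \ref{conc}.
\end{compactitem}
We may suppose that $\K_\e=\{u_1,\dots,u_k\}$ is finite, possibly empty. By \eqref{ann}, $\K_\e\subset\N(r)$. Choose $\rho\in(0,r)$ with $|u_i-u_j|_2>4\rho$ for $i\neq j$.

We apply Lemma \ref{PS} twice to functions $u\in\D_\e$ with $J_\e(u)\leq d_\e$. First, there is $\alpha'>0$ such that
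\begin{equation}\label{ann2}
\|J_\e'(u)\|_*\geq2\alpha'\quad\mbox{if }|u-u_i|_2\geq\rho\mbox{ for all }i.
\end{equation}
Fix $\sigma'>0$ with $2\sigma'<\min\{\sigma,\,d-\sigma,\,\sqrt{a_1}\,\alpha'\rho\}$. Second, there is $\alpha''>0$ such that
\begin{equation}\label{near}
\|J_\e'(u)\|_*\leq\alpha''\quad\Longrightarrow\quad|u-u_i|_2<\rho\ \mbox{ and }\ |J_\e(u)-J_\e(u_i)|<\sigma'/2\ \mbox{ for some }i.
\end{equation}
Apply Lemma \ref{flow} with $\eta:=\frac12\min\{\e,\alpha,\alpha',\alpha'',\sigma'\}$. For $p\in M\times[0,1]$, let $\Psi(t,p)$ be the trajectory starting at $\Phi_\e(p)$. Along it we have $\tilde J\leq d_\e-\e/2$, so $J_\e\leq d_\e$ whenever the trajectory is in $\D_\e$. Put
$$\mathcal B_i:=\{u\in X_\e^+:|u-u_i|_2<\rho,\ |\tilde J(u)-J_\e(u_i)|<\sigma'\}.$$
Note that $\tilde J>d-\sigma$ on $\mathcal B_i$. If a trajectory stays in $\D_\e$, then $\tilde J$ is bounded below on it, so $\tilde J'\to0$ along a sequence of times tending to infinity. By \eqref{near},
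\begin{equation}\label{visit}
\mbox{if $\Psi(t,p)\in\D_\e$ for all $t\geq0$, then $\Psi(t,p)\in\textstyle\bigcup_i\mathcal B_i$ for arbitrarily large $t$.}
\end{equation}
The threshold set is the compact set
$$\Sigma:=\{p\in M\times[0,1]:\tilde J(\Psi(t,p))\geq d-\sigma\mbox{ for all }t\geq0\},$$
and its fibers are $\Sigma_z:=\{\theta:(z,\theta)\in\Sigma\}$.

\smallskip
\noindent\emph{Step 1: if $\tilde J(\Psi(t,p))\geq d-\sigma$, then $\Psi([0,t],p)\subset\N(2r)$.}

Write $p=(z,\theta)$. Since $\tilde J(\Phi_\e(p))\geq d-\sigma$, \eqref{Phi} gives $I(\gamma(\theta))\geq d-2\sigma$. By \eqref{sigma} and \eqref{Phi}, $\Phi_\e(p)\in\N(r)$. To leave $\N(2r)$, the trajectory must cover an $L^2$-distance of at least $r$ inside $\N(2r)\setminus\N(r)$. There $\|\tilde J'\|_*\geq\alpha$ by \eqref{ann}. By \eqref{length}, $\tilde J$ would drop by at least $\sqrt{a_1}\,\alpha r>2\sigma$. This is impossible, because its initial value is less than $d+\sigma$.

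\smallskip
\noindent\emph{Step 2: every $\Sigma_z$ is nonempty.}

Suppose $\Sigma_z=\emptyset$. Then, for every $\theta$, the function $\tilde J(\Psi(t,z,\theta))$ is eventually less than $d-\sigma$. It is either constant or strictly decreasing in $t$. So the first time $t(\theta)\geq0$ at which it is at most $d-\sigma$ depends continuously on $\theta$, and $t(0)=t(1)=0$.

Put $v_\theta:=\Psi(t(\theta),z,\theta)$. Then $|v_\theta|_2\leq R$: this follows from Step 1 if $t(\theta)>0$, and from the definition of $\Phi_\e$ otherwise. By Lemma \ref{compare},
$$I(\chi_\e v_\theta)\leq d-\sigma+\eta+\sigma/2\leq d-\sigma/4.$$
Since $v_0=0$ and $I(\chi_\e v_1)<0$, this contradicts the definition of the mountain pass level $d$.

\smallskip
\noindent\emph{Step 3: every $\Sigma_z$ is an interval.}

Let $\theta_1<\theta<\theta_2$ with $\theta_1,\theta_2\in\Sigma_z$. Since $\Phi_\e(z,\cdot)$ is nondecreasing and the flow preserves order,
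$$0\leq\Psi(t,z,\theta_1)\leq\Psi(t,z,\theta)\leq\Psi(t,z,\theta_2)\quad\mbox{for all }t\geq0.$$
The two outer trajectories stay in $\D_\e$ by Step 1, hence so does the middle one. By \eqref{visit}, its energy exceeds $d-\sigma$ at arbitrarily large times, and therefore at all times. Thus $\theta\in\Sigma_z$.

\smallskip
\noindent\emph{Step 4: $\Sigma$ is covered by $k$ open sets on which $\beta_\e\circ\Phi_\e$ is null-homotopic in $M_\delta$.}

Put
$$A_i(p):=\{t\geq0:\Psi([0,t],p)\subset\N(2r),\ \Psi(t,p)\in\mathcal B_i\},\qquad O_i:=\{p:A_i(p)\neq\emptyset\}.$$
If $t\in A_i(p)$, then $t\in A_i(p')$ for $p'$ near $p$. So $O_i$ is open in $M\times[0,1]$. By Step 1 and \eqref{visit}, the sets $O_i$ cover $\Sigma$.

Let $t$ lie in the convex hull of $A_i(p)$. Then $\Psi([0,t],p)\subset\N(2r)$, and we claim that $|\Psi(t,p)-u_i|_2<2\rho$. Otherwise the trajectory crosses the shell $\{\rho\leq|u-u_i|_2\leq2\rho\}$ between two visits to $\mathcal B_i$. By \eqref{ann2} and \eqref{length}, $\tilde J$ then drops by at least $\sqrt{a_1}\,\alpha'\rho>2\sigma'$, contrary to the definition of $\mathcal B_i$.

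By (S), there is a continuous function $t_i$ on $O_i$ with $t_i(p)$ in the convex hull of $A_i(p)$. Move $\Phi_\e(p)$ along the flow up to the time $t_i(p)$, and then along a segment to $u_i$. This homotopy stays in $\N(3r)$, and by \eqref{N3r} its image under $\beta_\e$ lies in $M_\delta$.

\smallskip
\noindent\emph{Step 5: conclusion.}

Let $O:=\bigcup_iO_i$. We construct a continuous section of $O$, as in Cellina's approximate selection theorem \cite{Ce}. By Steps 2 and 3, exactly one component $C(z)$ of $\{\theta:(z,\theta)\in O\}$ contains $\Sigma_z$. Given $z$, take a compact interval $Q\subset C(z)$ which is a neighborhood of $\Sigma_z$ in $[0,1]$. For $z'$ near $z$ we have $\{z'\}\times Q\subset O$, because $O$ is open, and $\Sigma_{z'}\subset Q$, because $\Sigma$ is compact. Hence $Q\subset C(z')$. By (S), there is a continuous $\theta:M\to[0,1]$ whose graph lies in $O$.

The sets $M_i:=\{z\in M:(z,\theta(z))\in O_i\}$ form an open cover of $M$. By \eqref{bar}, the segment from $z$ to $\beta_\e(\Phi_\e(z,\theta(z)))$ lies in $M_\delta$. Together with Step 4, this shows that each $M_i$ is contractible in $M_\delta$. Shrinking $(M_i)$ to a closed cover, we obtain $\cat_{M_\delta}(M)\leq k$.
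\end{proof}

\section{The proof of Theorem \ref{thm1}}

Let $\e_n\to0$ and $u_n\in\K_{\e_n}$. By Lemma \ref{conc}, along a subsequence, $v_n:=u_n(\cdot+y_n)\to U\in\Ss$ in $H^s$ and $\e_ny_n\to x_0\in M$. Lemma \ref{lin} applies to $v_n$ with $C_0$ independent of $n$, and the potentials $W(\e_n(\cdot+y_n))$ are locally uniformly bounded. So the functions $v_n$ are positive and locally equicontinuous. Moreover $v_n\leq Q*v_n$, and $Q*v_n$ converges uniformly to $Q*U$, which vanishes at infinity. It follows that $v_n\to U$ uniformly in $\R^N$.

Since $|U|_\infty\leq C_*<T$, for large $n$ we have $v_n<T$ everywhere, and $v_n<\tau$ outside a fixed ball. On this ball $b(\e_n(\cdot+y_n))=0$, because $x_0\in\Lambda_1$. Therefore $h(\e_nx,u_n)=f(u_n)$. As the sequences were arbitrary, every element of $\K_\e$ solves \eqref{P} when $\e$ is small. Assertion $(i)$ is now Theorem \ref{multiple}.

If $x_n$ is a maximum point of $u_n$, the uniform convergence shows that $x_n-y_n$ is bounded. Passing to a further subsequence gives $(ii)$.

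Finally, let $0<c<\omega$. This means that $c<m$ and $m^{2s}-(m^2-c^2)^s<a$ for some $a\in(0,a_1)$. By $(ii)$ and $(f_1)$, there is $R_c>0$ such that $f(u)\leq(a_1-a)u$ outside $B_{R_c}(x_u)$, for all small $\e$ and all $u\in\K_\e$. Lemma \ref{lin}-$(iii)$ gives $(iii)$. \qed

\begin{remark}\label{sharp}
{\rm Assume only $(f_1)$, and let $U$ be a positive solution of \eqref{LP}. Lemma \ref{path}-$(ii)$, applied with $T>|U|_\infty$, shows that $F(\zeta)>\frac{a_0}2\zeta^2$ for some $\zeta$. So this condition is necessary for the conclusion of Theorem \ref{thm1}.

Next, suppose that $f\geq0$ and $V_0=\inf V<0$, as in \cite[Theorem 1.2]{A1}. Then $(iii)$ fails for every $c>\omega$. Otherwise the limit $U$ is $O(e^{-c|x|})$, and the identity $((\xi\cdot\xi+m^2)^s+V_0)\hat U=\widehat{f(U)}$ extends analytically to $\xi=(ic',0,\dots,0)$, where $\omega<c'<\min\{c,m\}$. At this point the left-hand side is negative and the right-hand side is nonnegative.}
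\end{remark}

\section{Appendix: The fractional Laplacian and the Laplacian}

The same proof replaces the cup-length by the category in the results of \cite{CG} and \cite{CJT}.

\begin{thm}
Let $m=0$, and let either $s\in(0,1)$ and $N\geq1$, or $s=1$ and $N\geq3$. Then Theorem \ref{thm2} and parts $(i)$ and $(ii)$ of Theorem \ref{thm1} hold. The bound in $(iii)$ becomes $C(1+|x-x_u|)^{-N-2s}$ if $s<1$, and $Ce^{-c|x-x_u|}$ with any $c<\sqrt{a_1}$ if $s=1$.
\end{thm}
\begin{proof}
Let $s<1$, so that $\nu(x)=C|x|^{-N-2s}$. The assumption $m>0$ was used only through Lemma \ref{lin}-$(ii)$,$(iii)$. For $a>0$, the kernel of $((-\Delta)^s+a)^{-1}$ is positive and integrable. For $|x|\geq1$ it is comparable to $|x|^{-N-2s}$, and its gradient is $O(|x|^{-N-2s-1})$; see \cite{FQT} and \cite[Appendix C]{FLS}. Using this kernel, the proof of $(ii)$ is unchanged, and the proof of $(iii)$ gives $u\leq C_R|u|_\infty(1+|x|)^{-N-2s}$. This decay still gives $U_r\in L^1$ in Lemma \ref{path}.

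Let $s=1$, $N\geq3$ and $\E(u)=|\nabla u|_2^2$. Then Lemma \ref{lin}, the bound in \eqref{IMS} and the inequality $\E(u^*)\leq\E(u)$ are classical. In Lemma \ref{lin}-$(iii)$ the condition on $c$ becomes $c^2<a$. Every solution of \eqref{AP} satisfies the Pohozaev identity \cite{BL}. Hence $U_r:=U(e^{-r}\,\cdot)$ satisfies
$$I_g(U_r)=\tfrac12\big(Ne^{(N-2)r}-(N-2)e^{Nr}\big)I_g(U),\qquad NI_g(U)=\E(U),$$
as in \cite{JT}. This path has properties $(i)$ and $(ii)$ of Lemma \ref{path}, and it is nondecreasing in $r$ when $U\in\mathcal C$, as required in \eqref{gamma}. The equality case of Corollary \ref{least} follows from \cite{BJM}, where least energy solutions are shown to be radial and monotone up to translation. Lemma \ref{path}-$(iii)$ was used only in Lemma \ref{apriori}, to bound $\|(U-\zeta)^+\|_{H^s}$. This bound, and the bound on the radius $\rho$ in the same proof, now follow from $\E(U)\leq NE$ and the Sobolev inequality. The remaining arguments are unchanged.
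\end{proof}

\end{document}
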